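# Equivariant $K$-theory of free loop spaces as $q$-de Rham cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algebraic model for the circle-equivariant $K$-theory of the free loop space $LX$, for every simply connected finite complex $X$ whose cohomology is an even, torsion-free complete intersection. This includes all flag varieties. The model is a $q$-de Rham complex of the $\lambda$-ring $K^0(X)$, where $q$ is the character of loop rotation. Its cohomology is the second page of a strongly convergent spectral sequence, which degenerates when $H^*(X)$ has at most two generators. The result is integral, and it holds for genuine, Habiro-completed and Borel $K$-theory. The main step identifies the $K$-theory ring of a space of discs with a completed $q$-divided power envelope. For complex projective spaces we obtain a closed formula.

## 1. Introduction

### 1.1. Aims of this paper

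The circle $\mathbb T$ acts on the free loop space $LX$ by rotation. For simply connected $X$, Jones [Jon87] expresses the equivariant cohomology of $LX$ as cyclic homology of the cochains on $X$. Bökstedt and Ottosen [BO05] approach it by a spectral sequence starting from $H^*(X;\mathbb F_p)$.

We address the corresponding problem in $K$-theory: *compute $K^*_{\mathbb T}(LX)$ algebraically from $K^*(X)$.* We know of no earlier algebraic model, even for projective spaces. The new difficulty is that $m$-fold covered loops contribute at the $m$-th roots of unity, and these contributions are glued together at the primes. We solve the problem for the following spaces.

**Definition 1.1.** A *complete intersection complex* is a simply connected finite CW complex $X$ such that $H^*(X;\mathbb Z)$ is torsion-free and even, and $H^*(X;\kappa)$ is a complete intersection for every field $\kappa$. We write $g(X)$ for the maximum over $\kappa$ of the minimal number of algebra generators of $H^*(X;\kappa)$.

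Examples are even spheres, $\mathbb{CP}^r$, $\mathbb{HP}^r$, $\mathbb{OP}^2$, Bott manifolds, and flag varieties of all types. For full flag varieties this follows from Kac's description of their mod $p$ cohomology [Kac85]. It passes to partial flag varieties by flat descent [Avr75].

Let $R=\mathbb Z[q^{\pm1}]$ be the representation ring of $\mathbb T$. Let $C_m\subset\mathbb T$ be the subgroup of order $m$, and put $C_0=\mathbb T$. Fix a nonempty set $\Sigma\subseteq\mathbb Z_{\ge0}$ closed under divisors. Let $\mathcal E_\Sigma$ be a $\mathbb T$-complex whose $C_m$-fixed points are contractible for $m\in\Sigma$ and empty otherwise. We put
$$K^*_\Sigma(Y)=K^*_{\mathbb T}(Y\times\mathcal E_\Sigma),\qquad R_\Sigma=K^0_\Sigma(\mathrm{pt}).$$
The main cases are the following.

| $\Sigma$ | theory | $R_\Sigma$ |
|---|---|---|
| $\mathbb Z_{\ge0}$ | genuine | $\mathbb Z[q^{\pm1}]$ |
| $\mathbb Z_{>0}$ | completed at all roots of unity | the Habiro ring |
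| $\{1\}$ | Borel | $\mathbb Z[[q-1]]$ |

From now on $X$ is a complete intersection complex.

**1.1.1. The universal cover of the loop space.** Suppose first that $H^*(X;\mathbb Z)$ is generated in degree two. Then $K^0(X)=\mathbb Z[x_1^{\pm1},\dots,x_b^{\pm1}]/I$, where the $x_i$ are line bundles forming a basis of $H^2(X;\mathbb Z)$. Let $D$ be the $\lambda$-ring generated by $q^{\pm1}$, the $x_i^{\pm1}$, and the fractions $f/(1-q)$ with $f\in I$. Let $\widehat D_\Sigma$ be its completion, defined algebraically in §2.2.

**Theorem 1.2.** *The universal cover $\widetilde LX$ of $LX$ satisfies*
$$K^0_\Sigma(\widetilde LX)\cong\widehat D_\Sigma,\qquad K^1_\Sigma(\widetilde LX)=0.$$
*The first is a ring isomorphism, and the deck transformations act by $\gamma_i(x_j)=q^{\delta_{ij}}x_j$.*

*Proof.* §4; Theorem 4.5 with $B$ a point. ∎

**1.1.2. The free loop space.**

**Motto.** *The equivariant $K$-theory of $LX$ is the $q$-de Rham cohomology of $\operatorname{Spec}K^0(X)$.*

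In the situation above, the relevant complex is
$$q\mathrm{DR}_\Sigma(X)=\Big(\widehat D_\Sigma\otimes{\textstyle\bigwedge}(d\log x_1,\dots,d\log x_b),\ \ \sum_i(\gamma_i-1)\,d\log x_i\Big).$$
Its differential is $q-1$ times the Jackson derivative. For general $X$ we define the complex in §2.3.

**Theorem 1.3.** *Let $X$ be any complete intersection complex, and write $H^s=H^s(q\mathrm{DR}_\Sigma(X))$.*

1. *Up to quasi-isomorphism, $q\mathrm{DR}_\Sigma(X)$ depends only on the $\lambda$-ring $K^0(X)$. We have $H^0=R_\Sigma$, and $H^s=0$ for $s>g(X)+1$.*
2. *There is a strongly convergent spectral sequence $E_2^{s,t}\Rightarrow K_\Sigma^{s+t}(LX)$, with $E_2^{s,t}=H^s$ for $t$ even and $E_2^{s,t}=0$ for $t$ odd.*
3. *It degenerates if $g(X)\le2$, or if $H^*(X;\mathbb Z)$ is generated by at most three classes of degree two. In these cases $K^0_\Sigma(LX)\cong R_\Sigma\oplus H^2$, and there is an exact sequence*
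$$0\to H^3\to K^1_\Sigma(LX)\to H^1\to0.$$

*Proof.* §5. ∎

**1.1.3. Projective spaces.** List the integers as $j_0,j_1,j_2,\ldots=0,1,-1,2,-2,\ldots$. For $r\ge1$ put
$$\theta_k=\frac{\prod_{i<k}(1-q^{j_i}x)^{r+1}}{(1-q)(1-q^2)\cdots(1-q^k)},\qquad M=\prod_{k\ge0}\ \bigoplus_{a=0}^rR\,x^a\theta_k\ \subset\ \lim_k\,\mathbb Q(q)[x^{\pm1}]/(\theta_k).$$

**Theorem 1.4.** *The module $M$ is a subring stable under $\gamma\colon x\mapsto qx$, and*
$$K^0_{\mathbb T}(\widetilde L\mathbb{CP}^r)=M,\qquad K^0_{\mathbb T}(L\mathbb{CP}^r)=\mathbb Z[q^{\pm1}],\qquad K^1_{\mathbb T}(L\mathbb{CP}^r)=M/(\gamma-1)M.$$

*Proof.* Appendix A. ∎

**Remark 1.5.** The envelope $D$ is due to Pridham [Pri19, §1]. He used it to recover the $q$-de Rham complex of a polynomial ring from its $\lambda$-structure, and our complex is a completed version of his construction for singular $\lambda$-rings. With this normalization of the differential it is also called a $q$-Hodge complex [Wag25a].

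The link between $q$-de Rham cohomology and circle-equivariant $K$-theory was found by Raksit and developed by Wagner [Wag25b]. Their results concern topological Hochschild homology of rings with connective spherical lifts.

**Remark 1.6.** For based loop groups, Löwit [Löw26] describes the complexified equivariant $K$-theory by deformations to normal cones, one for each root of unity. We use two techniques from that paper. One is to test a comparison map on the fixed points of each group element. The other is to obtain the class needed at an $m$-th root of unity by applying $\psi^m$ to $f/(1-q)$.

**Remark 1.7.** For free loop spaces of projective spaces, the Borel mod $p$ cohomology is computed by Morse theory in [BO07]. We recall that this method has also been applied to the Borel $K$-theory of $L\mathbb{CP}^r$, and we claim no priority for the additive information it gives. Calculations without loop rotation appear in [Mei11, Dev24], and Malkiewich [Mal17] proves a spectrum-level form of Jones's theorem.

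**Remark 1.8.** We do not treat spaces outside Definition 1.1. We also do not know whether the spectral sequence degenerates beyond the cases in Theorem 1.3(3).

### 1.2. Plan of the paper

In §2 we construct the algebraic model. In §3 we prove an integral localization criterion for infinite $\mathbb T$-complexes. In §4 we apply it to spaces of discs, and in §5 we descend to $LX$. Appendix A treats projective spaces.

## 2. Spaces and $\lambda$-rings

### 2.1. Presentations

**2.1.1. Even spaces.** We call a space *even* if it has countably many components, each simply connected, with integral homology free of finite type and zero in odd degrees. Such a space is weakly equivalent to a complex with even cells only.

We topologize its $K^0$ and $\widehat H^*=\prod_nH^n$ by restriction to finite subcomplexes. For a field $\kappa$, the homology $K_0(-;\kappa)$ is then the space of continuous additive maps $K^0\to\kappa$. The *leading term* of a class in $K^0$ is the lowest component of its Chern character. The leading terms are exactly the integral homogeneous classes.

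**2.1.2. Presentations.** Put $\Lambda=\pi_2X$ and $b=\operatorname{rank}\Lambda$. Let $T$ be the compact torus with cocharacter lattice $\Lambda$. Let $\widetilde X\to X$ be the principal $T$-bundle whose classifying map $X\to BT$ is the identity on $\pi_2$. The space $\widetilde X$ is 2-connected.

**Definition 2.1.** A *presentation* of $X$ is a map $X\to B$ to a 3-connected even complex such that $H^*(B;\kappa)$ is polynomial for every field $\kappa$, and
$$S:=H^*(BT\times B;\mathbb Z)\longrightarrow H^*(X;\mathbb Z)$$
is surjective. We denote the kernel by $J$.

Presentations exist. By Wilson's theorem [Wil73], the spaces $\Omega^\infty\Sigma^{2d}MU$ with $d\ge2$ are even with polynomial cohomology. Every cohomology class of $X$ lifts to $MU^*(X)$, so a finite product of these spaces serves as $B$.

Put
$$P=\mathbb Z[\Lambda^\vee]\otimes K^0(B),\qquad A=K^0(X),\qquad I=\ker(P\to A).$$
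The $\lambda$-ring $P$ is dense in $K^0(BT\times B)$, and classes of filtration greater than $\dim X$ vanish on $X$. Hence $P\to A$ is surjective, and every homogeneous element of $J$ is the leading term of an element of $I$.

### 2.2. Envelopes

**2.2.1. The envelope.** The ring
$$P^{\rm loc}=P_{\mathbb Q}[q^{\pm1}][(1-q^n)^{-1}:n\ge1]$$
is a $\lambda$-ring with $\psi^nq=q^n$. Let $D\subset P^{\rm loc}$ be the $\lambda$-subring generated by $P[q^{\pm1}]$ and $I/(1-q)$. As an algebra over $P_{\mathbb Q}[q^{\pm1}]$, the ring $D_{\mathbb Q}$ is generated by the elements
$$\psi^n(f)/(1-q^n),\qquad f\in I,\ n\ge1.\tag{2.1}$$

For $\mu\in\Lambda$, let $\gamma_\mu$ be the $\lambda$-automorphism that fixes $q$ and $K^0(B)$ and sends $x\in\Lambda^\vee$ to $q^{\langle\mu,x\rangle}x$. It is the identity on $P[q^{\pm1}]/(1-q)$, so it preserves $D$.

**2.2.2. The completion.** Let
$$N=S_{\mathbb C}[\hbar,J/\hbar]\subset S_{\mathbb C}[\hbar^{\pm1}],\qquad\deg\hbar=2,$$
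be the ring of the deformation to the normal cone of $J$. Let $\widehat N$ be its completion with respect to degree.

For a root of unity $\zeta$, the rules $f\mapsto\operatorname{ch}(f)$ and $q\mapsto\zeta e^\hbar$ define a ring map $\operatorname{ch}_\zeta\colon P^{\rm loc}\to\widehat N[\hbar^{-1}]$. By (2.1), it sends $D$ into $\widehat N$. There is also a $\lambda$-map $\varepsilon\colon D\to A[q^{\pm1}]$ that kills $I/(1-q)$. We give its target the discrete topology.

**Definition 2.2.** The ring $\widehat D_\Sigma$ is the Hausdorff completion of $D$ for the coarsest topology making the following maps continuous, for all $\mu\in\Lambda$:

- the maps $\operatorname{ch}_\zeta\circ\gamma_\mu$, where the order of $\zeta$ lies in $\Sigma$;
- the maps $\varepsilon\circ\gamma_\mu$, if $0\in\Sigma$.

### 2.3. The $q$-de Rham complex

The diagonal maps $X\to B^{n+1}$ are presentations. Their completed envelopes form a cosimplicial ring $\widehat D^\bullet_\Sigma$ with an action of $\Lambda$.

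**Definition 2.3.** We put $q\mathrm{DR}_\Sigma(X)=R\Gamma(\Lambda,\widehat D_\Sigma^\bullet)$.

Concretely, this is the total complex of the Koszul complex of $\gamma_1-1,\dots,\gamma_b-1$ on $\widehat D^\bullet_\Sigma$. When $B$ is a point, it is quasi-isomorphic to the complex of §1.1.2.

## 3. Equivariant $K$-theory and fixed points

In this section $Y$ is any $\mathbb T$-space such that each $Y^{C_m}$, $m\ge0$, is even or empty. We may replace it by a countable $\mathbb T$-CW complex. Let $\mathbf K^i(Y)$ be the pro-system of the finitely generated $R$-modules $K^i_{\mathbb T}(Z)$, where $Z$ runs over finite subcomplexes.

### 3.1. Local contributions

**3.1.1. Restriction to fixed points.** If $m\ge1$ and $C_m$ acts trivially on $Z$, the isotypic decomposition gives
$$K^*_{\mathbb T}(Z)=K^*_{\mathbb T/C_m}(Z)\otimes_{\mathbb Z[q^{\pm m}]}R.\tag{3.1}$$
Restriction therefore gives continuous $\lambda$-maps $\rho_m\colon\lim\mathbf K^0(Y)\to\mathcal K_m(Y)$, where
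$$\mathcal K_m(Y)=K^0\big((Y^{C_m})_{h(\mathbb T/C_m)}\big)\otimes_{\mathbb Z[q^{\pm m}]}R\quad(m\ge1),\qquad\mathcal K_0(Y)=K^0(Y^{\mathbb T})\,\widehat\otimes\,R.$$
These Borel constructions are even. By Leray–Hirsch,
$$\mathcal K_m(Y)\cong\prod R^\wedge_{(q^m-1)},\qquad\mathcal K_m(Y)/(q^m-1)=K^0(Y^{C_m})\,\widehat\otimes\,R/(q^m-1)\tag{3.2}$$
as topological $R$-modules.

**3.1.2. Testing at a prime.** To a prime $\mathfrak p\subset R$ we attach its residue field $\kappa$, the injective hull $E_{\mathfrak p}$ of $R/\mathfrak p$, and the order $m$ of $q$ in $\kappa^\times$. We put $m=0$ if the order is infinite. If $m\ge1$, then $m$ is invertible in $\kappa$.

By (3.2), the continuous $R$-linear maps $\mathcal K_m(Y)\to\kappa$ form the space $K_0(Y^{C_m};\kappa)$.

For a pro-system $\mathbf M=(M_i)$ of finitely generated $R$-modules, put
$$h_{\mathfrak p}(\mathbf M)=\operatorname*{colim}_i\operatorname{Hom}_R(M_i,E_{\mathfrak p}).$$
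These functors are exact, and together they detect zero pro-objects. Indeed, each $M_i$ embeds into a finite sum of modules $E_{\mathfrak p}$. If all $h_{\mathfrak p}(\mathbf M)$ vanish, this embedding is killed by a transition map, which must then be zero.

**Lemma 3.1.** *We have $h_{\mathfrak p}\mathbf K^1(Y)=0$ and $h_{\mathfrak p}\mathbf K^0(Y)=\operatorname{Hom}_R^{\rm cts}(\mathcal K_m(Y),E_{\mathfrak p})$.*

*Proof.* A cell of $Z$ outside $Z^{C_m}$ has isotropy $C_n$ with $m\nmid n$. The module $K^*_{\mathbb T}(\mathbb T/C_n)=R/(q^n-1)$ then vanishes at $\mathfrak p$. As in Segal's localization theorem [Seg68], we may thus replace $Z$ by $Z^{C_m}$. This settles $m=0$.

Let $m\ge1$. Every map from a finitely generated module to $E_{\mathfrak p}$ kills a power of $q^m-1$. Apply (3.1) and the Atiyah–Segal completion theorem in its pro-form [AS69]. They identify $h_{\mathfrak p}\mathbf K^i(Y)$ with
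$$\operatorname*{colim}_W\operatorname{Hom}_R\big(K^i(W)\otimes_{\mathbb Z[q^{\pm m}]}R,\,E_{\mathfrak p}\big),$$
where $W$ runs over finite complexes exhausting $(Y^{C_m})_{h(\mathbb T/C_m)}$. This colimit is homotopy invariant, so we may compute it in a model with even cells. The lemma follows. ∎

### 3.2. The localization criterion

**Proposition 3.2.** *Let $D'\to\lim\mathbf K^0(Y)$ be a map of $R$-modules. Assume that, for every prime $\mathfrak p$, no nonzero element of $K_0(Y^{C_m};\kappa)$ annihilates $\rho_m(D')$. Then:*

1. *$K^1_{\mathbb T}(Y)=0$, $\lim^1\mathbf K^0(Y)=0$, and $K^0_{\mathbb T}(Y)=\lim\mathbf K^0(Y)$.*
2. *The maps $\rho_m$ identify $K^0_{\mathbb T}(Y)$ with the closure of the image of $D'$ in $\prod_m\mathcal K_m(Y)$.*

*Proof.* Lemma 3.1 gives $\mathbf K^1(Y)=0$. Let $D'_Z$ be the kernel of $D'\to K^0_{\mathbb T}(Z)$, and let $\mathbf C$ be the pro-system of cokernels.

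An element of $h_{\mathfrak p}(\mathbf C)$ is a continuous map $\mathcal K_m(Y)\to E_{\mathfrak p}$ that kills $\rho_m(D')$. It is annihilated by a power of $\mathfrak p$. If it were nonzero, a suitable multiple would be nonzero with values in the socle $\kappa$, contrary to the assumption.

Hence $\mathbf C=0$, and $\mathbf K^0(Y)\cong(D'/D'_Z)_Z$ is a system of surjections. The Milnor sequence gives (1), with $K^0_{\mathbb T}(Y)=\lim D'/D'_Z$.

For (2) we compare two topologies on $D'$. The maps $\rho_m$ are continuous for the topology defined by the $D'_Z$. Conversely, embed $K^0_{\mathbb T}(Z)$ into a finite sum of modules $E_{\mathfrak p}$. By Lemma 3.1, each resulting map $D'\to E_{\mathfrak p}$ factors continuously through some $\rho_m$. So $D'_Z$ is open in the topology induced by the $\rho_m$. ∎

## 4. Spaces of discs

### 4.1. Fixed points

Put $\widetilde LX=L\widetilde X/T$, where $T$ acts by constant translations. For a presentation $X\to B$, define
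$$Y=\widetilde LX\times_{LB}\operatorname{Map}(\mathbb D,B),$$
where $\mathbb D$ is the unit disc. A point of $Y$ is a loop $\ell$ in $\widetilde X$, taken modulo $T$, together with a disc $u$ in $B$ bounding its image.

The circle acts by $(w\ell)(z)=\ell(wz)$ and $(wu)(z)=u(wz)$. The lattice $\Lambda$ acts by $(\mu\ell)(z)=\mu(z)\ell(z)$. The two actions commute on $Y$.

Each $x\in\Lambda^\vee$ gives an equivariant line bundle on $Y$, associated with $L\widetilde X\to\widetilde LX$. Together with evaluation at $u(0)$, these define a map $P[q^{\pm1}]\to K^0_{\mathbb T}(Y)$. Since $w(\mu\ell)=\mu(w)\cdot\mu(w\ell)$, pullback along $\mu$ corresponds to $\gamma_\mu$.

**Lemma 4.1.** *We have $Y^{C_m}=\coprod_{\mu\in\Lambda/m\Lambda}\mu Y_m$, where $Y_0\simeq X$. For $m\ge1$, the substitution $z\mapsto z^m$ identifies $Y$ with $Y_m$. This identification preserves the classes from $P$, and it matches the action of $w^m$ on $Y$ with that of $w$ on $Y_m$.*

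*Proof.* Since $T$ acts freely on $\widetilde X$, a fixed loop satisfies $\ell(wz)=\chi(w)\ell(z)$ for a unique homomorphism $\chi\colon C_m\to T$. This $\chi$ is locally constant, and it is the restriction of a cocharacter $\mu$ that is unique modulo $m\Lambda$.

Let $Y_m$ be the locus where $\chi=1$. There both $\ell$ and $u$ are $C_m$-invariant. For $m\ge1$ they are therefore functions of $z^m$. For $m=0$ they amount to a point of $X$ and a path in $B$ ending at its image. ∎

### 4.2. Homology

Let $F$ be the homotopy fibre of $X\to BT\times B$, or equivalently of $\widetilde X\to B$. It is 2-connected. Evaluation at $1\in S^1$ gives a fibration
$$\Omega F\to Y\to X.\tag{4.1}$$
Its fibre is the double loop space of the pair $(BT\times B,X)$. We write $\sigma$ for the resulting double suspension, from the cohomology or $K$-theory of this pair to that of $\Omega F$. The cohomology of the pair is $J$, and its $K^0$ contains $I$.

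Fix a field $\kappa$ and put $V=(J/S^{>0}J)\otimes\kappa$. Choose homogeneous elements $\bar f_1,\bar f_2,\ldots\in J$, of degrees $4\le d_1\le d_2\le\cdots$, that give a basis of $V$. They form a regular sequence in $S_\kappa$, since $H^*(X;\kappa)$ is a complete intersection.

**Lemma 4.2.** *The ring $H_*(\Omega F;\kappa)$ has a filtration, finite in each degree and natural in the presentation, with associated graded $\operatorname{Sym}(V^\vee)$. There are classes $w_j\in H_{d_j-2}(\Omega F;\kappa)$ dual to the $\sigma\bar f_i$, and their ordered monomials form a basis. The space $Y$ is even.*

*Proof.* The Eilenberg–Moore spectral sequence for $H^*(F;\kappa)$ starts from
$$\operatorname{Tor}^{S_\kappa}(H^*(X;\kappa),\kappa)={\textstyle\bigwedge}V.$$
It is generated in filtration $-1$, by the suspensions $y_i\in H^{d_i-1}(F)$ of the $\bar f_i$, so it collapses. The square $y_i^2$ lies in filtration $-1$, which contains no classes of positive even degree. Hence $H^*(F;\kappa)$ is exterior on the $y_i$.

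The cobar spectral sequence for the ring $H_*(\Omega F;\kappa)$ starts from $\operatorname{Ext}_{H^*F}(\kappa,\kappa)=\operatorname{Sym}(V^\vee)$, with generators dual to the suspensions of the $y_i$. It is concentrated in even degrees and so collapses. This proves the first two claims. They hold for every $\kappa$, so $\Omega F$ is even, and so is $Y$ by (4.1). ∎

**Lemma 4.3.** *For $f\in I$ there is a unique $\beta(f)\in K^0(Y_{h\mathbb T})$ with $(1-q)\beta(f)=f$, and it restricts to $\pm\sigma f$ on $\Omega F$. The same holds in cohomology, with $J$ and $\hbar$ in place of $I$ and $1-q$. The resulting map $N\to H^*_{\mathbb T}(Y;\mathbb C)$ is an isomorphism.*

*Proof.* Uniqueness holds because $Y$ is even.

Choose a $T$-map $\widetilde X\to ET$. Let $Y'$ consist of loops in $\widetilde X$ with a bounding disc in $ET\times B$, taken modulo $T$. The forgetful map $Y'\to Y$ is equivariant and an ordinary weak equivalence. Evaluation is a $\mathbb T$-invariant map of pairs
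$$Y'\times(\mathbb D,S^1)\to(BT\times B,X).$$
Pull back $f$ to the Borel construction, and write the result as a class on $Y'_{h\mathbb T}$ times the Thom class of $\mathbb D$. Restriction to $0\in\mathbb D$ shows that this class, multiplied by the Euler class, equals $f$. On the fibre of (4.1) the construction is the definition of $\sigma$. The same argument applies in cohomology.

Now take $\kappa=\mathbb C$ and put $z_i=\bar f_i/\hbar$. Consider
$$H^*(X;\mathbb C)[z_1,z_2,\ldots]\twoheadrightarrow N/\hbar\to H^*(Y;\mathbb C).$$
The ring $H^*(\Omega F;\mathbb C)$ is polynomial on the $\sigma\bar f_i$, so the composite is an isomorphism by Leray–Hirsch. Thus $N\to H^*_{\mathbb T}(Y;\mathbb C)$ is an isomorphism modulo $\hbar$. Both sides are nonnegatively graded and have no $\hbar$-torsion, so it is an isomorphism. ∎

### 4.3. Generation by $\lambda$-operations

**Lemma 4.4.** *Let $m\ge1$ be invertible in $\kappa$. No nonzero element of $K_0(Y;\kappa)$ annihilates the $\lambda$-subring generated by $P$ and the classes $\beta(\psi^mf)$, $f\in I$.*

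*Proof.* We first treat the fibre. Choose $f_i\in I$ with leading term $\bar f_i$, and put $\beta_i=\sigma(\psi^mf_i)\in K^0(\Omega F)$. This class has leading term $m^{d_i/2}\sigma\bar f_i$.

Lift $w_j$ to a class $\tilde w_j\in K_0(\Omega F;\kappa)$ carried by the $(d_j-2)$-skeleton. By Lemma 4.2, the ordered monomials in the $\tilde w_j$ form a basis of $K_0(\Omega F;\kappa)$. For each $n$, the matrix $\langle\beta_i,\tilde w_j\rangle_{i,j\le n}$ is triangular with invertible diagonal.

The $\beta_i$ are suspensions, so $(\beta_1,\dots,\beta_n)$ is classified by a loop map $\Omega F\to BU^n$. It induces a ring homomorphism
$$\varphi\colon K_0(\Omega F;\kappa)\to K_0(BU^n;\kappa),$$
whose target is a polynomial ring. The universal classes on $BU^n$ are primitive, so pairing with them gives derivations at the augmentation. Hence $\varphi(\tilde w_1),\dots,\varphi(\tilde w_n)$ have linearly independent differentials at a rational point. They are therefore algebraically independent, in any characteristic.

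So $\varphi$ is injective on the span of the ordered monomials in $\tilde w_1,\dots,\tilde w_n$. Every homology class lies in such a span. Since $K^0(BU^n)$ is topologically generated by $\lambda$-operations on the universal classes, every nonzero homology class pairs nontrivially with a polynomial in the $\lambda^k\beta_i$.

Now give $X$ even cells and filter $K_0(Y;\kappa)$ by the preimages of the skeleta. A nonzero class $\xi$ has a top term
$$\sum_jc_j\otimes\xi_j\in H_{2a}(X)\otimes K_0(\Omega F;\kappa),$$
where the $c_j$ are the $2a$-cells and, say, $\xi_1\ne0$. Choose $p\in P$ whose image in $K^0(X)$ has leading term dual to $c_1$. Choose $d$ in our $\lambda$-subring with $\langle d,\xi_1\rangle\ne0$. Then $\langle pd,\xi\rangle\ne0$. ∎

### 4.4. The isomorphism

**Theorem 4.5.** *We have $K^1_\Sigma(Y)=0$ and a ring isomorphism $K^0_\Sigma(Y)\cong\widehat D_\Sigma$. It is $\Lambda$-equivariant and natural in the presentation.*

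*Proof.* Let $D'\subset\lim\mathbf K^0(Y)$ be the $\lambda$-subring generated by $P[q^{\pm1}]$ and all solutions $c$ of the equations $(1-q)c=f$ with $f\in I$. Each equation has a solution by the Gysin sequence, since $f$ vanishes in $K^0(Y)$ by Lemma 4.3. The ring $D'$ is $\Lambda$-stable, because $\gamma_\mu f-f\in(1-q)P[q^{\pm1}]$.

*Step 1: the hypothesis of Proposition 3.2.* Fix $\mathfrak p$. The annihilator of $D'$ in
$$K_0(Y^{C_m};\kappa)=\bigoplus_{\mu\in\Lambda/m\Lambda}K_0(\mu Y_m;\kappa)$$
is stable under the characters $x\in\Lambda^\vee$. On the summand indexed by $\mu$, the character $x$ has the single generalized eigenvalue $q^{\langle\mu,x\rangle}$. As $q$ has order $m$ in $\kappa$, these eigenvalues distinguish the summands. So the annihilator splits along them, and by $\Lambda$-stability it suffices to treat $\mu=0$.

For $m=0$ we use that $P\to K^0(X)$ is surjective. Let $m\ge1$. By Lemma 4.1, the factor of $\mathcal K_m(Y)$ belonging to $Y_m$ is
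$$K^0(Y_{h\mathbb T})\otimes_{R,\,q\mapsto q^m}R,$$
and $f\in P$ maps to $f\otimes1$. If $(1-q)c=f$, then $(1-q^m)\psi^mc=\psi^mf$. Since $1-q^m$ is not a zero divisor in this factor, we get there
$$\rho_m(\psi^mc)=\beta(\psi^mf)\otimes1.$$
As $\rho_m$ is a $\lambda$-map, the image of $D'$ contains $d\otimes1$ for every $d$ in the $\lambda$-ring of Lemma 4.4. That lemma shows that the annihilator is zero.

*Step 2: the topology.* For $m\ge1$, the Chern character with $q\mapsto\zeta e^\hbar$ gives a map
$$\mathcal K_m(Y)\to\prod_{\zeta^m=1}\widehat H^*_{\mathbb T}(Y^{C_m};\mathbb C).\tag{4.2}$$
It is a topological embedding. Indeed, on a finite even subcomplex of the Borel construction, the source is torsion-free and the map is its complexification.

By Lemmas 4.1 and 4.3, each $\widehat H^*_{\mathbb T}(\mu Y_m;\mathbb C)$ is $\widehat N$; the substitution $z\mapsto z^m$ only rescales $\hbar$. Also $\mathcal K_0(Y)=\prod_\Lambda A[q^{\pm1}]$.

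Proposition 3.2 now embeds $K^0_{\mathbb T}(Y)$ into a product of copies of $\widehat N$ and $A[q^{\pm1}]$. In these rings, nonzero integers and the elements $1-q^n$ are not zero divisors. So the map from $P[q^{\pm1}]$ extends uniquely to a surjection $D\to D'$. Its coordinates are $\operatorname{ch}_\zeta\circ\gamma_\mu$ and $\varepsilon\circ\gamma_\mu$, since this is true on $P[q^{\pm1}]$.

Finally, apply Proposition 3.2 to $Y\times\mathcal E_\Sigma$. This space has the same rings $\mathcal K_m$ for $m\in\Sigma$, and zero otherwise. The topology they induce on $D$ is that of Definition 2.2. Equivariance and naturality hold on $P[q^{\pm1}]$, hence everywhere. ∎

## 5. Equivariant $K$-theory of the free loop space

Let $Y^n$ be the space of discs for the presentation $X\to B^{n+1}$. These spaces form a simplicial $(\mathbb T\times\Lambda)$-space $Y^\bullet$.

### 5.1. Descent

**Lemma 5.1.** *The map $(\operatorname{hocolim}Y^\bullet)_{h\Lambda}\to LX$ is a weak equivalence on all fixed-point sets.*

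*Proof.* Homotopy colimits commute with fixed points. The space $Y^\bullet$ is the Čech nerve of $Y^0\to\widetilde LX$, which is pulled back from $\operatorname{Map}(\mathbb D,B)\to LB$. The latter is a surjective fibration on each fixed-point set, as $B$ is simply connected. Hence $\operatorname{hocolim}Y^\bullet\simeq\widetilde LX$.

It remains to treat $(\widetilde LX)_{h\Lambda}\to LX$. This is an ordinary equivalence, because $L\widetilde X\to LX$ is a principal $LT$-fibration and $T\times\Lambda\to LT$ is an equivalence. In particular, $\widetilde LX$ is a model of the universal cover. By Lemma 4.1, the map on $C_m$-fixed points is equivalent to this same map for $m\ge1$. For $m=0$ it is $(\Lambda\times X)_{h\Lambda}\to X$. ∎

### 5.2. Properties of the complex

**Proposition 5.2.** *A map of presentations induces a quasi-isomorphism of the complexes $\widehat D^\bullet_\Sigma$. Moreover, $H^s(\widehat D_\Sigma^\bullet)=0$ for $s>g(X)-b+1$.*

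*Proof.* We say that a complex depending functorially on the presentation *has property* $(*)$ if it is exact in degrees above $g(X)-b$ and maps of presentations induce quasi-isomorphisms.

Fix a field $\kappa$. Let $S^n$ and $V^n$ be the objects $S_\kappa$ and $V$ for $X\to B^{n+1}$. Write $\mathrm Q$ for indecomposables. The Jacobi–Zariski sequence reads
$$0\to U\to V^n\to\mathrm QS^n\to\mathrm QH^*(X;\kappa)\to0,$$
where $U$ is the first André–Quillen homology of $H^*(X;\kappa)$ with coefficients in $\kappa$. The outer terms do not depend on the presentation.

We have $\mathrm QS^n=H^2(X;\kappa)\oplus\mathrm QH^*(B;\kappa)^{\oplus(n+1)}$, and the second summand is acyclic as a cosimplicial vector space. Hence $V^\bullet$ has cohomology $U$ in degree 0 and
$$U'=\mathrm QH^*(X;\kappa)/H^2(X;\kappa)$$
in degree 1, and no other. The simplicial algebra $\operatorname{Sym}((V^\bullet)^\vee)$ thus has homology $\operatorname{Sym}(U^\vee)\otimes\bigwedge^s(U')^\vee$ in degree $s$. Since $\dim U'\le g(X)-b$, it has property $(*)$.

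Filter $K_0(Y^\bullet;\kappa)$ by skeleta, then by the Serre filtration of (4.1), then by Lemma 4.2. The associated graded is $H_*(X;\kappa)\otimes\operatorname{Sym}((V^\bullet)^\vee)$. So $K_0(Y^\bullet;\kappa)$ has property $(*)$. By Lemma 4.1, so does $K_0((Y^\bullet)^{C_m};\kappa)$ for $m\ge1$. For $m=0$ this simplicial space is constant and independent of $B$, so $(*)$ holds as well.

The module $E_{\mathfrak p}$ is the union of its $\mathfrak p^j$-torsion submodules, whose successive quotients are $\kappa$-vector spaces. By (3.2) and Lemma 3.1, the complex $h_{\mathfrak p}\mathbf K^0(Y^\bullet\times\mathcal E_\Sigma)$ therefore has property $(*)$ for every $\mathfrak p$. Hence so does the complex of pro-modules $\mathbf K^0(Y^\bullet\times\mathcal E_\Sigma)$.

Let $\mathbf H^s$ be its cohomology. Its terms have vanishing $\lim^1$ by Proposition 3.2, so there are natural exact sequences
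$$0\to{\lim}^1\,\mathbf H^{s-1}\to H^s(\widehat D^\bullet_\Sigma)\to\lim\mathbf H^s\to0.$$
Both claims follow. ∎

**Proposition 5.3.** *Let $X$ and $X'$ be complete intersection complexes with $K^0(X)\cong K^0(X')$ as $\lambda$-rings. Then $q\mathrm{DR}_\Sigma(X)\simeq q\mathrm{DR}_\Sigma(X')$, for any choice of presentations.*

*Proof.* Two presentations of a space are dominated by their product. By Proposition 5.2, we may therefore choose the presentations freely.

The eigenspaces of the Adams operations identify the graded rings $H^*(X;\mathbb Q)$ and $H^*(X';\mathbb Q)$, matching the lattices $\operatorname{ch}K^0$. Taking leading terms, the integral cohomology lattices match too.

The Hattori–Stong theorem [Hat66] says that $\pi_*MU\to K_*MU$ is split injective. As $MU^*(X)$ is free over $MU^*$, it consists of those elements of $H^*(X;\mathbb Q)\otimes MU^*$ whose images lie in $K^*(X)\otimes_{K^*}K_*MU$. So the lattices $MU^*(X)$ and $MU^*(X')$ also match.

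The rational cohomology of $\Omega^\infty\Sigma^{2d}MU$ is generated by stable classes. Matching bordism classes therefore induce matching maps on it. Thus $X$ and $X'$ have presentations with the same $B$ and the same ideal $J$. The ideal $J$ determines $I$ through the Chern character, and likewise for every $B^{n+1}$. The two complexes are then equal. ∎

**Lemma 5.4.** *We have $H^0(q\mathrm{DR}_\Sigma(X))=R_\Sigma$.*

*Proof.* Let $c\in\widehat D_\Sigma^0$ be a $\Lambda$-invariant cocycle. After subtracting an element of $R_\Sigma$, we may assume that it vanishes at a constant loop with its constant disc.

Let $\zeta$ have order $m\in\Sigma$. The homogeneous components of $\operatorname{ch}_\zeta(c)$ lie in $S_{\mathbb C}[\hbar^{\pm1}]$. By the cocycle condition, they involve no variable from $B$. By invariance under $\mu\in m\Lambda$, they are fixed by the translations $t\mapsto t+\langle\mu,t\rangle\hbar$ of the classes $t\in H^2(BT)$. So they involve no variable from $BT$ either.

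Hence $\operatorname{ch}_\zeta(c)$ lies in $\mathbb C[[\hbar]]$ and equals its value at the constant loop, which is zero. If $0\in\Sigma$, then $\operatorname{ch}_1(c)=0$ implies $\varepsilon(c)=0$, because $A[q^{\pm1}]$ embeds into $H^*(X;\mathbb C)[[\hbar]]$. Since $c$ is $\Lambda$-invariant, all its coordinates in Definition 2.2 vanish. ∎

### 5.3. Proof of Theorem 1.3

Part (1) follows from Propositions 5.2 and 5.3 and Lemma 5.4, as $\Lambda$ has cohomological dimension $b$.

For (2), apply $K^*_\Sigma$ to the homotopy colimit in Lemma 5.1. By Theorem 4.5, the Bousfield–Kan spectral sequence has the stated second page. It converges conditionally. By (1) only finitely many values of $s$ occur, so it converges strongly.

In the cases of (3) we have $H^s=0$ for $s>3$, either by (1) or by taking $B$ to be a point. The only possible differential is then $d_3\colon H^0\to H^3$. It vanishes because $H^0=K^0_\Sigma(\mathrm{pt})$ consists of permanent cycles. Pullback from a point also splits $K^0_\Sigma(LX)\to H^0$. ∎

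## Appendix A. Explicit formulas for projective spaces

We prove Theorem 1.4. Take $\Sigma=\mathbb Z_{\ge0}$ and let $B$ be a point. Then $P=\mathbb Z[x^{\pm1}]$, and $I$ is generated by $(1-x)^{r+1}$. By Theorems 1.2 and 1.3, it suffices to show that $\widehat D_\Sigma=M$.

We have
$$(1-q^{j_k}x)^{r+1}\theta_k=(1-q^{k+1})\theta_{k+1}.\tag{A.1}$$
Repeated division with remainder expands each element of $\mathbb Q(q)[x^{\pm1}]$ uniquely as a series in the $x^a\theta_k$, $0\le a\le r$.

*Step 1: $D\subset M$.* The ring $P[q^{\pm1}][(1-q^n)^{-1}:n\ge1]$ is a $\lambda$-ring [Pri19, §1.1], so it contains $D$. The expansion of an element of $D$ thus has coefficients in $R[(1-q^n)^{-1}:n\ge1]$. It remains to exclude a pole along each cyclotomic polynomial $\Phi_m$.

Let $\mathcal O=R_{(\Phi_m)}$, a ring containing $\mathbb Q$. By (2.1),
$$\mathcal OD=\mathcal O[x^{\pm1},v],\qquad v=(1-x^m)^{r+1}/\Phi_m.$$
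The integers $j_{mn},\dots,j_{mn+m-1}$ run through all residues modulo $m$. Hence $\theta_{m(n+1)}/\theta_{mn}\in\mathcal O^\times v+\mathcal O[x]$. Also $\theta_k\in\mathcal O[x]\,\theta_{m\lfloor k/m\rfloor}$. It follows that
$$\mathcal OD=\sum_k\mathcal O[x^{\pm1}]\,\theta_k.\tag{A.2}$$
By (A.1), the elements of this module have coefficients in $\mathcal O$.

*Step 2: $\widehat D_\Sigma$ is the closure of $D$ in $M$.* An element of $D$ is killed by $\varepsilon\circ\gamma^{-j_i}$ for all $i<k$ exactly when its expansion involves only the $\theta_{k'}$ with $k'\ge k$. So the maps $\varepsilon\circ\gamma^\mu$ induce the product topology of $M$.

Up to a power of $x$, such an element is a finite $R$-combination of the $x^a\theta_{k'}$ with $k'\ge k$. If $\zeta$ has order $m$, then $\operatorname{ch}_\zeta(\gamma^\mu\theta_{k'})$ begins in degree at least $2r\lfloor k'/m\rfloor$. Hence the maps $\operatorname{ch}_\zeta\circ\gamma^\mu$ are continuous for the product topology too.

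*Step 3: $\theta_k\in\widehat D_\Sigma$.* Let $\alpha=(1-q)\cdots(1-q^k)$, so that $\alpha\theta_k\in D$. By (A.2) and prime avoidance, there is also $\alpha'\in R$, coprime to $\alpha$, with $\alpha'\theta_k\in D$.

The Koszul sequence $0\to R\to R^2\to R$ of $(\alpha,\alpha')$ is exact. By (3.2) and Lemma 3.1, each $h_{\mathfrak p}\mathbf K^0(Y)$ is a sum of copies of $E_{\mathfrak p}$. So the sequence stays exact after tensoring with $\mathbf K^0(Y)$, and then after passing to the limit $\widehat D_\Sigma$.

The relation $\alpha'\cdot(\alpha\theta_k)=\alpha\cdot(\alpha'\theta_k)$ now shows that $\alpha\theta_k$ is divisible by $\alpha$ in $\widehat D_\Sigma$. Hence $\widehat D_\Sigma$ contains every $x^a\theta_k$, and it equals $M$. ∎
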